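\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\calM}{\mathcal M}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\hol}[1]{\|#1\|_{\gamma\textup{-H\"ol}}}
\newcommand{\pvar}[1]{\|#1\|_{p\textup{-var}}}
\newcommand{\cadlag}{c\`adl\`ag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Sample paths of sssi stable processes]{From kernels to sample paths\\ of self-similar stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
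\keywords{Stable process, self-similar process, sample boundedness, \cadlag\ modification, H\"older continuity, $p$-variation, infinite urn scheme}
\subjclass[2020]{Primary, 60G17; Secondary, 60G18, 60G52, 60F17}

\begin{abstract}
We give necessary and sufficient conditions for an arbitrary self-similar $\alpha$-stable process with stationary increments to have bounded, \cadlag, continuous or H\"older continuous paths, or paths of finite $p$-variation. For $\alpha<1$, it is classical that these properties can be read off the kernel of an integral representation, while for general stable processes with $\alpha\in[1,2)$ this fails. We prove that self-similarity and stationarity of the increments together restore the classical criterion. The only exceptions are the H\"older exponent $H$ and the variation index $1/H$, where $H$ is the index of self-similarity, and these are settled as well.
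\end{abstract}
\maketitle

\section{Introduction and main results}

Fix $\alpha\in(0,2)$ and $d\in\N$, and consider a symmetric $\alpha$-stable (S$\alpha$S) process
\begin{equation}\label{eq:rep}
X_t=\int_S f_t(z)\,\calM(dz),\quad t\in\R_+^d.
\end{equation}
Here $\calM$ is an S$\alpha$S random measure with a $\sigma$-finite control measure $m$, and $f_t\in L^\alpha(m)$, so that
\[
\E\exp\Big(i\sum_k a_kX_{t_k}\Big)=\exp\Big(-\int_S\Big|\sum_k a_kf_{t_k}\Big|^\alpha dm\Big).
\]
The family $f=(f_t)$ is called a {\em kernel} of $X$. One may picture $X$ as a sum of infinitely many pulses, each being a section $t\mapsto f_t(z)$ of the kernel with a random amplitude and a random sign.

The process cannot be more regular than its pulses. If $X$ has bounded paths, then $\sup_t|f_t|$ belongs to $L^\alpha(m)$, and if the paths are continuous or \cadlag, then so are the sections of the kernel \cite{Ros86,Ros89}. For $\alpha<1$ the amplitudes are summable, and these necessary conditions are also sufficient \cite[Chapter 10]{ST}. For $\alpha\in[1,2)$ they are not: there exist unbounded processes with a finite control measure whose pulses are cosine waves \cite{MP}. In this range the known general characterization of boundedness is in terms of the existence of a certain decomposition of the process \cite{BM}, and it does not reduce to computing an integral of the kernel.

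Our subject is the class of {\em $H$-sssi} processes, $H>0$, that is, those which are self-similar with stationary increments:
\[
(X_{s+ct}-X_s)_{t\in\R_+^d}\stackrel{f.d.d.}=(c^HX_t)_{t\in\R_+^d}\quad\text{for all }c>0,\ s\in\R^d_+.
\]
For $d=1$ they are the possible scaling limits of partial sums of stationary sequences. They are continuous in probability, so every sssi S$\alpha$S process has a representation \eqref{eq:rep}; see \cite[Chapter 13]{ST}.

The study of their paths goes back to Maejima \cite{Mae}, Vervaat \cite{Ver}, Takashima \cite{Tak}, and K\^ono and Maejima \cite{KM}; see also \cite[Section 12.4]{ST}. If $H>d/\alpha$, Kolmogorov's criterion gives continuity. Otherwise $\alpha$ and $H$ do not decide the matter. For instance, when $H<1/\alpha\le1$, the harmonizable fractional stable motion is continuous, while the linear fractional stable motion is unbounded on every interval. Sufficient conditions for H\"older continuity were obtained by Xiao \cite{Xiao} and by Panigrahi, Roy and Xiao \cite{PRX}. Sufficient conditions for a stable or infinitely divisible process to be \cadlag\ are given in \cite{BR,BT,DD,GKS,RS}. To our knowledge, no criterion covering the whole sssi class has been available for $\alpha\ge1$.

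Even simple kernels have caused difficulty. Durieu, Samorodnitsky and Wang \cite{DSW} showed that an infinite urn scheme with heavy-tailed marks scales, in finite-dimensional distributions, to the $(\beta/\alpha)$-sssi process
\begin{equation}\label{eq:karlin}
\U^{\alpha,\beta}_t=\int_{\R_+\times\Omega'}\ind{N'(tr)(\omega')\text{ odd}}\,\calM(dr,d\omega'),\quad t\ge0.
\end{equation}
Here $\beta\in(0,1)$, $N'$ is a standard Poisson process on $(\Omega',\P')$, and the control measure is $\beta r^{-\beta-1}dr\,\P'(d\omega')$. They asked whether $\U^{\alpha,\beta}$ has a \cadlag\ modification when $\alpha\in[1,2)$, and the question was raised again in \cite{SWZ}.

We show that within the sssi class the criterion for $\alpha<1$ is valid for all $\alpha\in(0,2)$. Since each $f_t$ is defined only almost everywhere, we restrict time to the set $\D$ of points of $[0,1]^d$ with dyadic rational coordinates, and write $f(z)=(f_t(z))_{t\in\D}$. A function $g:\D\to\R$ is called continuous, or \cadlag, if it is the restriction of a function on $[0,1]^d$ with that property. We set $\|g\|_\infty=\sup_{t\in\D}|g(t)|$.

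\begin{theorem}\label{thm:1}
Let $\alpha\in(0,2)$, $H>0$ and $d\in\N$. Let $X$ be an $H$-sssi S$\alpha$S process, and let $f$ be any kernel of $X$.
\begin{enumerate}[\rm(i)]
\item $X$ has a modification with bounded paths on $[0,1]^d$ if and only if
\begin{equation}\label{eq:env}
\int_S\|f(z)\|_\infty^\alpha\,m(dz)<\infty.
\end{equation}
\item $X$ has a modification with continuous paths on $[0,1]^d$ if and only if \eqref{eq:env} holds and $f(z)$ is continuous for $m$-almost every $z$.
\item For $d=1$, $X$ has a modification with \cadlag\ paths on $[0,1]$ if and only if \eqref{eq:env} holds and $f(z)$ is \cadlag\ for $m$-almost every $z$.
\end{enumerate}
Moreover, for a constant $C$ depending only on $\alpha$, $H$ and $d$,
\begin{equation}\label{eq:max}
\P(\|X\|_\infty>x)\le Cx^{-\alpha}\int_S\|f(z)\|_\infty^\alpha\,m(dz),\quad x>0.
\end{equation}
\end{theorem}

No modulus of continuity is required of the kernel, and nothing is assumed about the flow generating the increments.

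The second result concerns finer regularity. For $d=1$, $\gamma\in(0,1]$ and $p\ge1$, let
\[
\hol g=\sup_{s\ne t}\frac{|g(t)-g(s)|}{|t-s|^\gamma},\qquad
\pvar g=\sup_{t_0<\dots<t_n}\Big(\sum_{k=1}^n|g(t_k)-g(t_{k-1})|^p\Big)^{1/p},
\]
with all points taken in $\D$. We call $X$ {\em linear} if $X_t=tX_1$ almost surely for every $t$.

\begin{theorem}\label{thm:2}
Let $\alpha\in[1,2)$ and $d=1$. Let $X$ be an $H$-sssi S$\alpha$S process that is not linear, and let $f$ be any kernel of $X$.
\begin{enumerate}[\rm(i)]
\item $X$ has a modification with $\gamma$-H\"older paths on $[0,1]$ if and only if
\[
\gamma<H\quad\text{and}\quad\int_S\hol{f(z)}^\alpha\,m(dz)<\infty.
\]
\item $X$ has a modification with paths of finite $p$-variation on $[0,1]$ if and only if
\[
p>1/H\quad\text{and}\quad\int_S\pvar{f(z)}^\alpha\,m(dz)<\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha<1$ the integral conditions alone are necessary and sufficient, by absolute convergence of the series of pulses. For $\alpha\ge1$ the restrictions $\gamma<H$ and $p>1/H$ cannot be dropped. Theorem \ref{thm:1} becomes false if either self-similarity or stationarity of the increments is omitted. Symmetry, on the other hand, is not essential. These points are verified in Section \ref{sec:disc}.
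\end{remark}

For the kernel in \eqref{eq:karlin} the integral in \eqref{eq:env} equals $\Gamma(1-\beta)$, so $\U^{\alpha,\beta}$ is \cadlag\ for all $\alpha$. Because our estimates are uniform, they also give, as a by-product, the tightness of the urn scheme that was left open in \cite{DSW}.

The proofs start from the observation that the sssi property improves \eqref{eq:env} automatically. Once the oscillation of the kernel over the unit cube is in $L^\alpha$, its oscillation over a cube of side $h$ has $L^\alpha$ size $ch^H$. From this we derive a description of the paths (Theorem \ref{thm:3} below). For every $\gamma\in(0,H)$, almost surely, on {\em every} small dyadic cube of side $h$ the process is the sum of at most $d/(\alpha(H-\gamma))$ of its pulses and of a function whose oscillation is $O(h^\gamma)$. Thus only a bounded number of pulses can be irregular at the same place.

Two earlier ideas enter here. Truncating according to local oscillations along a chain is the bracketing method of Bass \cite{Bass} and Ossiander \cite{Oss}, applied to infinitely divisible limits by Andersen, Gin\'e and Zinn \cite{AGZ}. Bounding the number of simultaneously large terms of a stable series is a step in Samorodnitsky's study of maxima of stationary sequences \cite[Theorem 4.1]{Sam04}, on which \cite{PRX} builds.

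Section \ref{sec:dec} establishes the local decomposition for general random series. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:p1} and \ref{sec:p2}. Section \ref{sec:ex} treats the urn scheme and other examples, and Section \ref{sec:disc} examines the assumptions.

\section{A local decomposition of random series}\label{sec:dec}

Neither stability nor self-similarity is used in this section. Let $(\eta_i)$ be a countable family of random elements of $\R^\D$ with $\eta_i(0)=0$, and let $\nu=\E\sum_i\delta_{\eta_i}$ be its mean measure. We assume that the $\eta_i$ are either independent or the points of a Poisson process. In both cases,
\begin{equation}\label{eq:laplace}
\E\prod_i(1+h(\eta_i))\le\exp\Big(\int h\,d\nu\Big)\quad\text{for all measurable }h\ge0.
\end{equation}
Let $(\xi_i)$ be i.i.d.\ Rademacher variables independent of $(\eta_i)$, and put
\begin{equation}\label{eq:Z}
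Z(t)=\sum_i\xi_i\eta_i(t),\quad t\in\D.
\end{equation}

Throughout, $|\cdot|$ is the maximum norm on $\R^d$ and $\D_j=2^{-j}\Z^d\cap[0,1]^d$. A {\em cube of level $j\ge0$} is a set $Q=q+[0,2^{-j}]^d\subset[0,1]^d$ with $q\in\D_j$. For $A\subset[0,1]^d$ we write
\[
\osc(g,A)=\sup_{s,t\in A\cap\D}|g(t)-g(s)|.
\]
Fix $\gamma,\theta,L>0$ and set $a_j=2^{-j\gamma}$. Our assumption is that for every $j\ge0$ and every cube $Q$ of level $j$,
\begin{align}
\nu\big(g:\osc(g,Q)>a_j\big)&\le L2^{-j\theta},\label{eq:A1}\\
\int\Big(1\wedge\frac{|g(u)-g(v)|^2}{a_j^2}\Big)\nu(dg)&\le L2^{-j\theta},\quad u,v\in Q\cap\D_{j+1}.\label{eq:A2}
\end{align}
In contrast with Kolmogorov's criterion, the exponent $\theta$ may be arbitrarily small. We shall mostly verify the assumption through a bound
\begin{equation}\label{eq:tail}
\nu\big(g:\osc(g,Q)>x\big)\le A2^{-j\rho}x^{-\alpha},\quad x>0,
\end{equation}
with $\alpha\in(0,2)$ and $A,\rho>0$. By integration, \eqref{eq:tail} implies \eqref{eq:A1} and \eqref{eq:A2} for every $\gamma\in(0,\rho/\alpha)$, with $\theta=\rho-\alpha\gamma$ and $L=2A/(2-\alpha)$.

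For $t\in\D$, $g(t)-g(0)$ is a finite sum of increments of the kind in \eqref{eq:A2}. Hence $\sum_i\eta_i(t)^2<\infty$ and \eqref{eq:Z} converges, almost surely. For a cube $Q$ of level $j$ define
\[
B(Q)=\{i:\osc(\eta_i,Q)>a_j\},\qquad Z^Q=Z-\sum_{i\in B(Q)}\xi_i\eta_i.
\]
The sets $B(Q)$ are almost surely finite by \eqref{eq:A1}.

\begin{theorem}\label{thm:3}
Assume \eqref{eq:A1} and \eqref{eq:A2}, and let $K=\lfloor d/\theta\rfloor$ and $\delta=\theta(K+1)-d>0$. There exist constants $C_0,C_1$ depending only on $\gamma,\theta,L,d$, and increasing events $\Omega_n$ with $\P(\Omega_n^c)\le C_12^{-n\delta}$, such that on $\Omega_n$
\[
\#B(Q)\le K\quad\text{and}\quad\osc(Z^Q,Q)\le C_0a_j
\]
for all $j\ge n$ and all cubes $Q$ of level $j$.
\end{theorem}

\begin{proof}
Call a cube $Q$ of level $j$ {\em good} if
\begin{equation}\label{eq:good}
\#B(Q)\le K\quad\text{and}\quad\max_{u,v\in Q\cap\D_{j+1}}|Z^Q(u)-Z^Q(v)|\le(K+1)a_j.
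\end{equation}
We first estimate the probability that $Q$ is not good. Define $\lambda\ge0$ by $e^\lambda=2^{j\theta}$. By \eqref{eq:laplace} and \eqref{eq:A1},
\[
\E e^{\lambda\#B(Q)}\le\exp\big(e^\lambda L2^{-j\theta}\big)=e^L.
\]
Next fix $u,v\in Q\cap\D_{j+1}$ and write
\[
R=\frac{Z^Q(u)-Z^Q(v)}{a_j}=\sum_i\xi_iy(\eta_i),\qquad y(g)=\frac{g(u)-g(v)}{a_j}\ind{\osc(g,Q)\le a_j}.
\]
Since $|y|\le1$, we have $\cosh(\lambda y)\le1+e^\lambda y^2$. Integrating out the signs, and then using \eqref{eq:laplace} and \eqref{eq:A2}, we get
\[
\E e^{\pm\lambda R}\le\E\prod_i\big(1+e^\lambda y(\eta_i)^2\big)\le e^L.
\]
There are $9^d$ pairs $(u,v)$. By Markov's inequality, $Q$ fails to be good with probability at most $(1+2\cdot9^d)e^L2^{-j\theta(K+1)}$. Let $\Omega_n$ be the event that all cubes of all levels $j\ge n$ are good. There are $2^{jd}$ cubes of level $j$, so $\P(\Omega_n^c)\le C_12^{-n\delta}$.

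The rest of the argument is deterministic and takes place on $\Omega_n$. Fix a cube $Q$ of level $j\ge n$ and a point $t\in Q\cap\D$. Choose cubes $Q=Q_j\supset Q_{j+1}\supset\cdots$ containing $t$, with $Q_k$ of level $k$. Let $t_j$ be the lower corner of $Q$, and for $k>j$ let $t_k$ be a vertex of $Q_k$ closest to $t$. Put
\[
\Delta_k=Z^{Q_k}(t)-Z^{Q_k}(t_k).
\]
For large $k$ we have $t_k=t$, and hence $\Delta_k=0$. Furthermore,
\begin{multline*}
\Delta_k-\Delta_{k+1}=\big[Z^{Q_k}(t_{k+1})-Z^{Q_k}(t_k)\big]\\
+\big[(Z^{Q_k}-Z^{Q_{k+1}})(t)-(Z^{Q_k}-Z^{Q_{k+1}})(t_{k+1})\big].
\end{multline*}
As $t_k,t_{k+1}\in Q_k\cap\D_{k+1}$, the first bracket is at most $(K+1)a_k$ in absolute value, by \eqref{eq:good}.

The function $Z^{Q_k}-Z^{Q_{k+1}}$ is a signed sum of those $\eta_i$ whose index lies in exactly one of $B(Q_k)$ and $B(Q_{k+1})$. There are at most $2K$ such indices, and each satisfies $\osc(\eta_i,Q_{k+1})\le a_k$. Indeed, if $i\notin B(Q_k)$ this follows from $Q_{k+1}\subset Q_k$, and if $i\notin B(Q_{k+1})$ it follows from $a_{k+1}\le a_k$. Since $t,t_{k+1}\in Q_{k+1}$, the second bracket is at most $2Ka_k$ in absolute value. Summing over $k\ge j$,
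\[
|Z^Q(t)-Z^Q(t_j)|=|\Delta_j|\le\frac{3K+1}{1-2^{-\gamma}}\,a_j.
\]
The point $t_j$ does not depend on $t$, so the theorem holds with $C_0=2(3K+1)/(1-2^{-\gamma})$.
\end{proof}

We record two consequences. First, on $\Omega_n$,
\begin{equation}\label{eq:sup}
\|Z\|_\infty\le\max_{t\in\D_n}|Z(t)|+C_0a_n+2K\sup_i\|\eta_i\|_\infty.
\end{equation}
Second, let $s,t\in\D$ with $|t-s|\le2^{-j}$. Each pair of corresponding coordinates of $s$ and $t$ has at most one point of $2^{-j}\Z$ strictly between them. So there exist a point $w\in\D$, lying coordinatewise between $s$ and $t$, and cubes $Q,Q'$ of level $j$ with $s,w\in Q$ and $w,t\in Q'$. On $\Omega_j$,
\begin{equation}\label{eq:incr}
|Z(t)-Z(s)|\le2C_0a_j+\sum_{i\in B(Q)}|\eta_i(w)-\eta_i(s)|+\sum_{i\in B(Q')}|\eta_i(t)-\eta_i(w)|,
\end{equation}
and each sum has at most $K$ terms.

\begin{proposition}\label{prop:reg}
Assume \eqref{eq:A1} and \eqref{eq:A2}. If $\nu$-almost every $g$ is bounded, then $Z$ is almost surely bounded. The same holds with ``continuous'' and, for $d=1$, with ``\cadlag'' in place of ``bounded''.
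\end{proposition}

\begin{proof}
Almost surely, every $\eta_i$ has the property in question and $\Omega_n$ occurs for all large $n$. Fix such an $n$. On each of the finitely many cubes of level $n$, $Z$ differs from a finite signed sum of the $\eta_i$ by a function of oscillation at most $C_0a_n$. This proves the first statement.

If the $\eta_i$ are continuous, then \eqref{eq:incr} with $j=n$ involves only finitely many uniformly continuous functions. Therefore
\[
\lim_{h\downarrow0}\sup_{|t-s|\le h}|Z(t)-Z(s)|\le2C_0a_n.
\]
Letting $n\to\infty$ shows that $Z$ is uniformly continuous on $\D$.

Suppose that $d=1$ and the $\eta_i$ are \cadlag. For every $t\in[0,1)$ and small $h$, the interval $[t,t+h]$ lies in a single cube of level $n$. Hence $\lim_{h\downarrow0}\osc(Z,[t,t+h])\le C_0a_n$, and this limit is zero because $n$ can be arbitrarily large. In the same way, $\lim_{h\downarrow0}\osc(Z,[t-h,t))=0$ for every $t\in(0,1]$. The right limits of $Z$ on $[0,1)$, together with the value $Z(1)$, thus define a \cadlag\ extension of $Z$.
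\end{proof}

The converse direction is classical \cite{Ros89}. We include the short argument. Seminorms are allowed to take the value $+\infty$.

\begin{lemma}\label{lem:nec}
Let $(\eta_i)$ be the points of a Poisson process for which \eqref{eq:Z} converges almost surely.
\begin{enumerate}[\rm(i)]
\item If $V$ is a Borel linear subspace of $\R^\D$ and $Z\in V$ almost surely, then $\nu(V^c)=0$.
\item If $\Phi$ is a Borel seminorm on $\R^\D$ and $\Phi(Z)<\infty$ almost surely, then $\nu(\Phi>x)<\infty$ for some $x>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, the process $Z-2\xi_i\eta_i$ has the same law as $Z$. Under (i) both lie in $V$, so $\eta_i\in V$ almost surely. For (ii), let $\tau$ be the first index with $\Phi(\eta_\tau)>x$, and obtain $Z'$ from $Z$ by reversing $\xi_\tau$ when $\tau<\infty$. Then $Z'$ has the law of $Z$, and $\Phi(Z)+\Phi(Z')>2x$ on $\{\tau<\infty\}$. Thus
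\[
1-e^{-\nu(\Phi>x)}=\P(\tau<\infty)\le2\P(\Phi(Z)>x),
\]
which is less than one for large $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

We begin by reducing both main theorems to statements on $\D$. If $X$ has a modification with one of the five path properties under study, then $(X_t)_{t\in\D}$ has that property almost surely. Conversely, a continuous or \cadlag\ extension of $(X_t)_{t\in\D}$ is a modification of $X$, by continuity in probability. For the other three properties, let $\pi_nt=2^{-n}\lfloor2^nt\rfloor$ coordinatewise. The scale parameter of $X_t-X_{\pi_nt}$ is $O(2^{-nH})$, so by the Borel--Cantelli lemma $\limsup_nX_{\pi_nt}$ defines a modification of $X$. Its supremum, H\"older constant and $p$-variation do not exceed those of $(X_t)_{t\in\D}$; in the last two cases the upper limit is a limit for all $t$. Finally, the continuous functions and the \cadlag\ functions form Borel subspaces of $\R^\D$, being injective Borel images of Polish spaces. Hence only the law of $(X_t)_{t\in\D}$ matters.

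We realize this law by the usual series \cite[Chapter 3]{ST}. Since $X_0=0$, we may take $f_0=0$. Let $(x_i,z_i)$ be the points of a Poisson process on $(0,\infty)\times S$ with intensity $c_\alpha\alpha x^{-\alpha-1}dx\,m(dz)$, where $c_\alpha^{-1}=\int_0^\infty x^{-\alpha}\sin x\,dx$, and put $\eta_i=x_if(z_i)$. Then $Z$ in \eqref{eq:Z} has the law of $(X_t)_{t\in\D}$, and for every Borel seminorm $\Phi$,
\begin{equation}\label{eq:nu}
\nu(\Phi>x)=c_\alpha x^{-\alpha}\int_S\Phi(f(z))^\alpha\,m(dz),\quad x>0.
\end{equation}

\begin{lemma}\label{lem:scal}
If $X$ is $H$-sssi and \eqref{eq:env} holds, then \eqref{eq:tail} holds with $\rho=\alpha H$ and $A=2^\alpha c_\alpha\int_S\|f\|_\infty^\alpha\,dm$. Consequently, Theorem \ref{thm:3} applies for every $\gamma\in(0,H)$, with $\theta=\alpha(H-\gamma)$.
\end{lemma}

\begin{proof}
Let $Q=q+[0,2^{-j}]^d$ be a cube of level $j$, and let $n\ge0$. The families $(f_{q+2^{-j}t}-f_q)_{t\in\D_n}$ and $(2^{-jH}f_t)_{t\in\D_n}$ are kernels of S$\alpha$S vectors with the same law, and therefore with the same L\'evy measure. As in \eqref{eq:nu}, the L\'evy measure determines the integral of the $\alpha$-th power of any seminorm of the kernel. Hence
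\[
\int_S\max_{s,t\in Q\cap\D_{j+n}}|f_t-f_s|^\alpha\,dm=2^{-j\alpha H}\int_S\max_{s,t\in\D_n}|f_t-f_s|^\alpha\,dm.
\]
Letting $n\to\infty$, monotone convergence gives
\[
\int_S\osc(f,Q)^\alpha\,dm=2^{-j\alpha H}\int_S\osc(f,[0,1]^d)^\alpha\,dm\le2^{-j\alpha H}2^\alpha\int_S\|f\|_\infty^\alpha\,dm.
\]
Now apply \eqref{eq:nu} with $\Phi=\osc(\cdot,Q)$.
\end{proof}

\begin{proof}[Proof of parts {\rm(i)--(iii)}]
Necessity follows from Lemma \ref{lem:nec} and \eqref{eq:nu}. Sufficiency follows from Lemma \ref{lem:scal} and Proposition \ref{prop:reg}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:max}]
By homogeneity we may assume that $\int_S\|f\|^\alpha_\infty\,dm=1$. With $\gamma=H/2$, the constants in Theorem \ref{thm:3} depend only on $\alpha,H,d$. Fix $n$ with $C_12^{-n\delta}\le1/8$. Each $Z(t)$ is S$\alpha$S with scale at most one, and $\P(\sup_i\|\eta_i\|_\infty>x)\le c_\alpha x^{-\alpha}$. So \eqref{eq:sup} provides $M=M(\alpha,H,d)$ such that $\P(\|X\|_\infty>M)\le1/4$.

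The sum of independent copies $X^{(1)},\dots,X^{(k)}$ of $X$ has the law of $k^{1/\alpha}X$. By L\'evy's inequality,
\[
\P\Big(\max_{l\le k}\|X^{(l)}\|_\infty>Mk^{1/\alpha}\Big)\le2\P(\|X\|_\infty>M)\le\frac12,
\]
and hence $\P(\|X\|_\infty>Mk^{1/\alpha})\le1/k$. Taking $k=\lfloor(x/M)^\alpha\rfloor$ gives \eqref{eq:max} with $C=2M^\alpha$ for $x\ge M$. For $x<M$ this bound is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

In this section $d=1$, $\alpha\in[1,2)$, and $X$ is not linear. Then $f_1\neq0$ in $L^\alpha(m)$, and $2^H\|f_1\|_{L^\alpha}=\|f_2\|_{L^\alpha}\le2\|f_1\|_{L^\alpha}$ shows that $H\le1$. We keep the series representation of Section \ref{sec:p1}.

\begin{proof}[Proof of sufficiency]
Since $f_0=0$, either integral condition implies \eqref{eq:env}. In particular, $Z$ is almost surely bounded.

(i) Apply Theorem \ref{thm:3} with the given $\gamma<H$, and work on $\Omega_n$. If $2^{-j-1}<|t-s|\le2^{-j}$ with $j\ge n$, then by \eqref{eq:incr},
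\[
|Z(t)-Z(s)|\le\Big(2^{1+\gamma}C_0+2K\sup_i\hol{\eta_i}\Big)|t-s|^\gamma.
\]
The supremum is almost surely finite by \eqref{eq:nu}. Pairs with $|t-s|>2^{-n}$ are controlled by $\|Z\|_\infty$. As $\P(\Omega_n)\to1$, we obtain $\hol Z<\infty$ almost surely.

(ii) Suppose first that $p>\alpha$. Apply Theorem \ref{thm:3} with $\gamma=1/p<H$, and work on $\Omega_n$. If $2^{-j-1}<t-s\le2^{-j}$ with $j\ge n$, then $a_j^p\le2(t-s)$. The right side of \eqref{eq:incr} has at most $2K+1$ terms, so for some $w\in[s,t]\cap\D$,
\[
|Z(t)-Z(s)|^p\le C\Big(t-s+\sum_i\big(|\eta_i(w)-\eta_i(s)|^p+|\eta_i(t)-\eta_i(w)|^p\big)\Big),
\]
where $C$ depends only on $p,K,C_0$. Sum this over the intervals of a partition, of which at most $2^n$ are longer than $2^{-n}$. We obtain
\[
\pvar Z^p\le2^n(2\|Z\|_\infty)^p+C\Big(1+\sum_i\pvar{\eta_i}^p\Big).
\]
By \eqref{eq:nu} and $p>\alpha$, we have $\int(1\wedge\pvar g^p)\,\nu(dg)<\infty$, and $\pvar g<\infty$ for $\nu$-almost every $g$. So the last series converges almost surely.

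If $1/H<p\le\alpha$, a standard moment argument applies. Choose $q\in(1/H,p)$, so that $1<q<\alpha$. Write $X(J)$ for the increment of $X$ over an interval $J$. For a cube $Q$ of level $j$,
\[
\osc(X,Q)\le2\sum_{k\ge j}\max\{|X(J)|:J\subset Q\text{ is a cube of level }k\}.
\]
By Minkowski's inequality,
\[
\big(\E\osc(X,Q)^q\big)^{1/q}\le2\sum_{k\ge j}\big(2^{k-j}2^{-kqH}\E|X_1|^q\big)^{1/q}=C2^{-jH}.
\]
As $qH>1$, the sum $\sum_Q\osc(X,Q)^q$ over all cubes of all levels is almost surely finite. An interval of a partition with length in $(2^{-j-1},2^{-j}]$ is covered by one cube or two adjacent cubes of level $j$, and each cube of level $j$ meets at most four such intervals. Hence $X$ has finite $q$-variation on $\D$, and therefore finite $p$-variation.
\end{proof}

To exclude the critical exponents we use two known facts about an S$\alpha$S sequence $(Y_n)$.
\begin{enumerate}[(a)]
\item The probability that $\sup_n|Y_n|<\infty$ is zero or one \cite{DK}.
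\item If $\alpha\in[1,2)$ and this probability is one, then $\{Y_n\}$ is totally bounded for the distance given by the scale parameter of $Y_n-Y_k$. This is a consequence of the minoration of Marcus and Pisier \cite{MP}; see also \cite[Theorem 5.10]{LT}.
\end{enumerate}
The next proof combines them with a version of Mautner's argument \cite{Mau} for the affine group.

\begin{proposition}\label{prop:crit}
Almost surely, $\sup_{n\ge1}2^{nH}|X_{2^{-n}}|=\infty$.
\end{proposition}

\begin{proof}
Suppose not, and let $Y_n=2^{nH}X_{2^{-n}}$. By (a) and (b), a subsequence of $(Y_n)$ is Cauchy in probability. So there are $k_l<n_l$ with $n_l-k_l\to\infty$ and $Y_{k_l}-Y_{n_l}\to0$ in probability. With $\lambda_l=2^{n_l-k_l}$, self-similarity turns this into
\[
\lambda_l^{-H}X_{\lambda_l}\to X_1\quad\text{in probability.}
\]
By stationarity of the increments, for each $s\ge0$ we also have
\[
\lambda_l^{-H}(X_{s+\lambda_l}-X_s)\to X_{s+1}-X_s\quad\text{in probability.}
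\]
The two left sides differ by $\lambda_l^{-H}[(X_{s+\lambda_l}-X_{\lambda_l})-X_s]$. Both terms in the bracket have the law of $X_s$, so the difference tends to zero in probability. Therefore $X_{s+1}-X_s=X_1$ almost surely. This gives $X_k=kX_1$ for $k\in\N$, and then $X_{kc}=kX_c$ for all $c>0$ by self-similarity. Hence $X_t=tX_1$ for rational $t$, and for all $t$ by continuity in probability. This is a contradiction.
\end{proof}

\begin{proof}[Proof of necessity]
The integral conditions follow from Lemma \ref{lem:nec} and \eqref{eq:nu}. Proposition \ref{prop:crit} rules out $\gamma\ge H$. Since $\pvar g$ is non-increasing in $p$, it remains to show that the $(1/H)$-variation is almost surely infinite. We use a covering argument familiar from the Brownian case \cite{Tay}.

Fix $M,\epsilon>0$. Call $t\in\D_n\cap[0,1/2)$ {\em fast} if $|X_{t+2^{-k}}-X_t|>M2^{-kH}$ for some $k=k(t)\in\{1,\dots,n\}$. By Proposition \ref{prop:crit} and stationarity of the increments, we can choose $n$ so that each of these $2^{n-1}$ points is fast with probability at least $1-\epsilon$. With probability at least $1-2\epsilon$, at least half of them are then fast.

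Select the interval $[t,t+2^{-k(t)})$ for the leftmost fast point $t$, then do the same for the leftmost fast point not yet covered, and so on. The selected intervals are disjoint, have endpoints in $\D_n$, and cover all fast points. On the above event their total length is at least $1/4$, and so
\[
\sum_{J\text{ selected}}|X(J)|^{1/H}\ge M^{1/H}/4.
\]
Since $M$ and $\epsilon$ are arbitrary, the proof is complete.
\end{proof}

\section{The Karlin model and other examples}\label{sec:ex}

We first recall the model of \cite{DSW}. Balls are placed independently in urns labeled by $\N$, according to non-increasing probabilities $(p_k)$ such that $\max\{k:p_k\ge1/t\}=t^\beta\ell(t)$, where $\beta\in(0,1)$ and $\ell$ is slowly varying. The urns carry i.i.d.\ symmetric marks $\varepsilon_k$, independent of the balls, with $x^\alpha\P(|\varepsilon_1|>x)\to C_\varepsilon\in(0,\infty)$. With $Y_{n,k}$ the number of the first $n$ balls that fall in urn $k$, let
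\[
U_n=\sum_{k\ge1}\varepsilon_k\ind{Y_{n,k}\text{ odd}},\qquad b_n=(n^\beta\ell(n))^{1/\alpha}.
\]

\begin{corollary}\label{cor:karlin}
Let $\alpha\in[1,2)$ and $\beta\in(0,1)$. The process $\U^{\alpha,\beta}$ has a \cadlag\ modification, whose $p$-variation on $[0,1]$ is almost surely finite if and only if $p>\alpha/\beta$. Moreover,
\[
\big(b_n^{-1}U_{\lfloor nt\rfloor}\big)_{t\in[0,1]}\Rightarrow(C_\varepsilon/c_\alpha)^{1/\alpha}\big(\U_t^{\alpha,\beta}\big)_{t\in[0,1]}
\]
in $D([0,1])$ with the Skorohod $J_1$-topology.
\end{corollary}

The convergence comes from the following general estimate. For symmetric terms, it verifies the negligibility condition that is assumed in the stable limit theorems of Roueff and Soulier \cite{RS}.

\begin{proposition}\label{prop:negl}
For each $n$, let $(\eta_{n,i})_{i\ge1}$ be independent symmetric \cadlag\ processes on $[0,1]$ that vanish at $0$, almost surely only finitely many of them being nonzero. Suppose that their mean measures satisfy \eqref{eq:tail} with $A,\rho,\alpha$ not depending on $n$. Then for every $\epsilon>0$,
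\[
\lim_{\kappa\downarrow0}\sup_n\P\Big(\Big\|\sum_i\eta_{n,i}\ind{\|\eta_{n,i}\|_\infty\le\kappa}\Big\|_\infty>\epsilon\Big)=0.
\]
\end{proposition}

\begin{proof}
The truncated terms are independent and symmetric, so their sum has the law of a series $Z$ as in \eqref{eq:Z}. They still satisfy \eqref{eq:tail}. Thus Theorem \ref{thm:3} applies with $\gamma=\rho/(2\alpha)$, and with constants free of $n$ and $\kappa$. Also,
\[
\E Z(t)^2\le\int_0^\kappa2x\cdot Ax^{-\alpha}dx=L\kappa^{2-\alpha}.
\]
If $C_0a_j+2K\kappa\le\epsilon/2$, then \eqref{eq:sup} at level $j$ and Chebyshev's inequality give
\[
\P(\|Z\|_\infty>\epsilon)\le C_12^{-j\delta}+4(2^j+1)L\kappa^{2-\alpha}\epsilon^{-2}.
\]
Let $\kappa\downarrow0$ and then $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:karlin}]
The kernel in \eqref{eq:karlin} is \cadlag. Almost everywhere, its supremum on $[0,1]$ is $\ind{N'(r)\ge1}$ and its $p$-variation seminorm is $N'(r)^{1/p}$. Since $\int_0^\infty(1-e^{-r})\beta r^{-\beta-1}dr=\Gamma(1-\beta)$, Theorem \ref{thm:1} gives a \cadlag\ modification. If $p>\alpha/\beta=1/H$, then $\E'N'(r)^{\alpha/p}\le r\wedge r^{\alpha/p}$, which is integrable against $r^{-\beta-1}dr$. The statement on the variation now follows from Theorem \ref{thm:2}.

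For $\kappa>0$, write $U_{\lfloor nt\rfloor}=U^{+,\kappa}_{\lfloor nt\rfloor}+U^{-,\kappa}_{\lfloor nt\rfloor}$, where the first term collects the urns with $|\varepsilon_k|>\kappa b_n$. It is proved in \cite[Theorem 1 and Proposition 4]{DSW}, for all $\alpha\in(0,2)$, that the finite-dimensional distributions converge and that $(b_n^{-1}U^{+,\kappa}_{\lfloor n\cdot\rfloor})_n$ is $J_1$-tight for every $\kappa$. It therefore suffices to prove that, for all $\epsilon>0$,
\begin{equation}\label{eq:small}
\lim_{\kappa\downarrow0}\limsup_{n\to\infty}\P\Big(\sup_{t\in[0,1]}\big|U^{-,\kappa}_{\lfloor nt\rfloor}\big|>\epsilon b_n\Big)=0.
\end{equation}

Let the balls arrive at the jump times of an independent standard Poisson process $N$. The urn counts $N_k$ are then independent Poisson processes with rates $p_k$. Set
\[
\eta_{n,k}(t)=b_n^{-1}\varepsilon_k\ind{N_k(2nt)\text{ odd}}.
\]
By \cite[Lemma 3.1]{DW}, the function $V(t)=\sum_k(1-e^{-p_kt})$ satisfies $V(nt)\le Ct^{\beta/2}b_n^\alpha$ for all $t\in[0,1]$ and large $n$. Since $V(2t)\le2V(t)$, for a cube $Q$ of level $j$ we get
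\[
\sum_k\P\big(\osc(\eta_{n,k},Q)>x\big)\le\P(|\varepsilon_1|>xb_n)\,V(2n2^{-j})\le A2^{-j\beta/2}x^{-\alpha}.
\]
So Proposition \ref{prop:negl} applies. Note that $\eta_{n,k}\ind{\|\eta_{n,k}\|_\infty\le\kappa}=\eta_{n,k}\ind{|\varepsilon_k|\le\kappa b_n}$. On the event $\{N(2n)\ge n\}$, whose probability tends to one, the sum of these terms passes through all the values $b_n^{-1}U^{-,\kappa}_{\lfloor nt\rfloor}$, $t\in[0,1]$. This proves \eqref{eq:small}.
\end{proof}

Three more examples show other kinds of behavior. In each, $\alpha\in[1,2)$.

\smallskip
{\em Bounded paths that are not \cadlag.} Let $W$ be a Brownian motion on $(\Omega',\P')$, let $m=\mathrm{Leb}\times\P'$, and let $f_t(x,\omega')=\ind{0<x\le W_t}-\ind{W_t<x\le0}$. This is an indicator fractional stable motion of Jung \cite{Jung}, with $H=1/(2\alpha)$. The integral in \eqref{eq:env} is the expected range of $W$ on $[0,1]$, so the process has bounded paths. The kernel has no right limit at the time when $W$ first hits $x$, so there is no \cadlag\ modification.

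\smallskip
{\em Continuous paths with no H\"older exponent.} Let $w$ be a continuous $1$-periodic function of bounded variation on $[0,1]$, and let $\beta\in(0,1)$. Take $f_t(r,u)=w(rt+u)-w(u)$, with control measure $r^{-\beta-1}dr\,du$ on $\R_+\times[0,1]$. The process is $(\beta/\alpha)$-sssi. Bounding the oscillation of $w$ by its variation gives $\int_0^1\|f(r,u)\|_\infty^\alpha\,du\le C(r\wedge1)$, so the paths are continuous. If $w$ is not H\"older continuous of any order, then neither is the process.

\smallskip
{\em Karlin random fields.} The fractional L\'evy--Chentsov stable field on $\R^d$ of Fu and Wang \cite{FW} is obtained from \eqref{eq:karlin} by replacing $N'(tr)$ with the number of hyperplanes separating $0$ from $t$ in a motion-invariant Poisson hyperplane process of intensity $r$. The kernel vanishes on $[0,1]^d$ unless a hyperplane meets this cube, which has probability at most $C(r\wedge1)$. Hence the field has bounded paths on $[0,1]^d$ in every dimension.

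\section{Discussions}\label{sec:disc}

We first check that both parts of the sssi property are needed. For $\alpha\in[1,2)$, the results of \cite{MP} provide a stationary S$\alpha$S process $Y$ that is unbounded on every interval and has kernel $\cos(tx+u)$ with respect to a finite control measure. The process $Y_t-Y_0$ has stationary increments, and $t^HY_{\log t}$ is self-similar. Each has a continuous kernel satisfying \eqref{eq:env}, and neither is bounded on $[0,1]$.

The restrictions on $\gamma$ and $p$ in Theorem \ref{thm:2} do not follow from the integral conditions. For $H\in(0,1)$, consider the kernel
\[
f_t=\sum_{k\in\Z}2^{-(k+u)H}\big(\cos(2^{k+u}t+\phi_k)-\cos\phi_k\big),
\]
where, under the probability measure $m$, the variables $u$ and $\phi_k$ are independent and uniform on $[0,1]$ and $[0,2\pi]$, respectively. It defines an $H$-sssi S$\alpha$S process, and $|f_t-f_s|\le C|t-s|^H$ with a constant $C$. Both integrals are thus finite at $\gamma=H$ and $p=1/H$. For these exponents the process inherits the regularity of its kernel if $\alpha<1$, and does not if $\alpha\ge1$.

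Symmetry can be removed. Let $X$ be any $H$-sssi process and $X'$ an independent copy. We claim that $X$ has one of the five path properties, with $\gamma\le H$ and $p\ge1/H$, as soon as $X-X'$ does; the converse is clear. By Fubini's theorem, there is a nonrandom $a:\D\to\R$ such that $W=X-a$ has the property almost surely, and we must show that $a$ has it too. If $W$ is continuous or \cadlag, this follows from the continuity in probability of $X$. In the other three cases, choose $M$ so that $\P(|X_t-X_s|\le M|t-s|^H)\ge3/4$ for all $s,t$, and so that the event $E$ on which the relevant seminorm of $W$ is at most $M$ has probability at least $3/4$. Then for every $q\ge1$,
\[
|a(t)-a(s)|^q\le2\,\E\big[(M|t-s|^H+|W_t-W_s|)^q\,\mathbf 1_E\big].
\]
Taking $q=1$, or taking $q=p$ and summing over a partition, shows that the seminorm of $a$ is finite. Applied to $X-X'$, Theorems \ref{thm:1} and \ref{thm:2} therefore describe the paths of skewed sssi stable processes as well.

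Stability can be relaxed too. Let $X$ be a symmetric infinitely divisible $H$-sssi process without Gaussian component. On $\D$ it has the law of a series \eqref{eq:Z}, in which the $\eta_i$ form a Poisson process and $\nu$ is the L\'evy measure. Suppose that $\nu(\|g\|_\infty>x)=O(x^{-b})$ as $x\to\infty$, for some $b\in(0,2)$. After multiplying $X$ by a constant, we have $\nu(\osc(g,[0,1]^d)>x)\le Cx^{-b}$ for all $x\ge1$. Fix $\gamma\in(0,H)$. By scaling, the left sides of \eqref{eq:A1} and \eqref{eq:A2} equal the corresponding quantities for the unit cube with $a_j$ replaced by $2^{j(H-\gamma)}$. They are therefore $O(2^{-jb(H-\gamma)})$. By Proposition \ref{prop:reg} and Lemma \ref{lem:nec}, $X$ has bounded paths, and it is continuous, or \cadlag, exactly when $\nu$-almost every $g$ is.

One range is not covered by our results. The bound $K$ in Theorem \ref{thm:3} tends to infinity as $\gamma\uparrow H$, and we do not obtain a criterion for moduli of continuity of the form $h^H|\log h|^c$ with $c>0$.

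\begin{thebibliography}{99}

\bibitem{AGZ} Andersen, N.~T., Gin\'e, E., and Zinn, J. (1988). The central limit theorem for empirical processes under local conditions: the case of Radon infinitely divisible limits without Gaussian component. {\em Trans. Amer. Math. Soc.}, 308:603--635.

\bibitem{Bass} Bass, R.~F. (1985). Law of the iterated logarithm for set-indexed partial sum processes with finite variance. {\em Z. Wahrsch. Verw. Gebiete}, 70:591--608.

\bibitem{BR} Basse-O'Connor, A. and Rosi\'nski, J. (2013). On the uniform convergence of random series in Skorohod space and representations of \cadlag\ infinitely divisible processes. {\em Ann. Probab.}, 41:4317--4341.

\bibitem{BM} Bednorz, W. and Martynek, R. (2022). The suprema of infinitely divisible processes. {\em Ann. Probab.}, 50:397--417.

\bibitem{BT} Bednorz, W. and Talarczyk, A. (2020). Time regularity of L\'evy-type evolution in Hilbert spaces and of some $\alpha$-stable processes. arXiv:2008.06308.

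\bibitem{DD} Davydov, Y. and Dombry, C. (2012). On the convergence of LePage series in Skorokhod space. {\em Statist. Probab. Lett.}, 82:145--150.

\bibitem{DK} Dudley, R.~M. and Kanter, M. (1974). Zero-one laws for stable measures. {\em Proc. Amer. Math. Soc.}, 45:245--252.

\bibitem{DSW} Durieu, O., Samorodnitsky, G., and Wang, Y. (2020). From infinite urn schemes to self-similar stable processes. {\em Stochastic Process. Appl.}, 130:2471--2487. arXiv:1710.08058.

\bibitem{DW} Durieu, O. and Wang, Y. (2016). From infinite urn schemes to decompositions of self-similar Gaussian processes. {\em Electron. J. Probab.}, 21, paper 43.

\bibitem{FW} Fu, Z. and Wang, Y. (2020). Stable processes with stationary increments parameterized by metric spaces. {\em J. Theoret. Probab.}, 33:1737--1754.

\bibitem{GKS} Grahovac, D., Kevei, P., and Sauri, O. (2026). Path properties of L\'evy driven mixed moving average processes. arXiv:2602.01735.

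\bibitem{Jung} Jung, P. (2011). Indicator fractional stable motions. {\em Electron. Commun. Probab.}, 16:165--173.

\bibitem{KM} K\^ono, N. and Maejima, M. (1991). Self-similar stable processes with stationary increments. In {\em Stable Processes and Related Topics}, pages 275--295. Birkh\"auser, Boston.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). {\em Probability in Banach Spaces}. Springer, Berlin.

\bibitem{Mae} Maejima, M. (1983). A self-similar process with nowhere bounded sample paths. {\em Z. Wahrsch. Verw. Gebiete}, 65:115--119.

\bibitem{MP} Marcus, M.~B. and Pisier, G. (1984). Characterizations of almost surely continuous $p$-stable random Fourier series and strongly stationary processes. {\em Acta Math.}, 152:245--301.

\bibitem{Mau} Mautner, F.~I. (1957). Geodesic flows on symmetric Riemann spaces. {\em Ann. of Math.}, 65:416--431.

\bibitem{Oss} Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. {\em Ann. Probab.}, 15:897--919.

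\bibitem{PRX} Panigrahi, S., Roy, P., and Xiao, Y. (2021). Maximal moments and uniform modulus of continuity for stable random fields. {\em Stochastic Process. Appl.}, 136:92--124.

\bibitem{Ros86} Rosi\'nski, J. (1986). On stochastic integral representation of stable processes with sample paths in Banach spaces. {\em J. Multivariate Anal.}, 20:277--302.

\bibitem{Ros89} Rosi\'nski, J. (1989). On path properties of certain infinitely divisible processes. {\em Stochastic Process. Appl.}, 33:73--87.

\bibitem{RS} Roueff, F. and Soulier, P. (2015). Convergence to stable laws in the space $D$. {\em J. Appl. Probab.}, 52:1--17.

\bibitem{Sam04} Samorodnitsky, G. (2004). Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. {\em Ann. Probab.}, 32:1438--1468.

\bibitem{ST} Samorodnitsky, G. and Taqqu, M.~S. (1994). {\em Stable Non-Gaussian Random Processes}. Chapman \& Hall, New York.

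\bibitem{SWZ} Shen, Y., Wang, Y., and Zhang, N. (2021). An aggregated model for Karlin stable processes. arXiv:2107.03822.

\bibitem{Tak} Takashima, K. (1989). Sample path properties of ergodic self-similar processes. {\em Osaka J. Math.}, 26:159--189.

\bibitem{Tay} Taylor, S.~J. (1972). Exact asymptotic estimates of Brownian path variation. {\em Duke Math. J.}, 39:219--241.

\bibitem{Ver} Vervaat, W. (1985). Sample path properties of self-similar processes with stationary increments. {\em Ann. Probab.}, 13:1--27.

\bibitem{Xiao} Xiao, Y. (2010). Uniform modulus of continuity of random fields. {\em Monatsh. Math.}, 159:163--184.

\end{thebibliography}
\end{document}
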